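# Sharp convergence exponents for monotone schemes for Hamilton–Jacobi equations on a junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study explicit monotone three-point schemes for Hamilton–Jacobi equations on a junction, with coercive, possibly nonconvex Hamiltonians and general junction conditions. We prove the error bound $O((h\log\frac1h)^{1/3})$ and show that the exponent $1/3$ is optimal. Thus the Crandall–Lions exponent $1/2$ can fail at a junction. For the Godunov scheme we recover the exponent $1/2$ in two cases: arbitrary Hamiltonians with a relaxed junction condition, and quasi-convex Hamiltonians with an arbitrary junction condition. The second case settles both questions that Guerand and Koumaiha left open about their scheme.

## 1. Setting and results

### The equation

Let $J$ consist of half-lines $J_1,\dots,J_N\simeq[0,\infty)$ glued at $0$. For $\kappa\in\{0,1\}$ and Lipschitz $u_0$, consider

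$$
\begin{cases}
u_t+H_\alpha(u_x)=0 & t>0,\ x\in J_\alpha\setminus\{0\},\\
\kappa u_t+F(\partial_1u,\dots,\partial_Nu)=0 & t>0,\ x=0,\\
u(0,\cdot)=u_0 .
\end{cases}\tag{1}
$$

Inequalities between vectors are meant in every coordinate. We assume:

* **(A1)** Each $H_\alpha$ is Lipschitz, and $H_\alpha(p)\to+\infty$ as $|p|\to\infty$.
* **(A2)** $F$ is continuous and nonincreasing in each variable. It tends to $+\infty$ when one variable tends to $-\infty$ and the others are fixed. If $\kappa=0$, then $F$ vanishes somewhere, and $F(q)>F(p)$ whenever $q<p$.

The Kirchhoff condition is the case $\kappa=0$, $F(p)=-\sum_\alpha p_\alpha$.

We use the usual weak notion of viscosity solution [IM, LS]. Test functions $\varphi$ are continuous, and $C^1$ on each closed branch. At a local maximum of $u-\varphi$ located at the vertex, a subsolution satisfies

$$\min\Big\{\kappa\varphi_t+F(\partial_1\varphi,\dots,\partial_N\varphi),\ \min_\alpha\big(\varphi_t+H_\alpha(\partial_\alpha\varphi)\big)\Big\}\le0 .$$

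Supersolutions are defined symmetrically.

### The schemes

Let $h$ and $\tau$ be the space and time steps. For a function $V$ on the nodes $ih\in J_\alpha$, let $p_i^\alpha$ be its slope on the cell $[ih,(i+1)h]\subset J_\alpha$. Set

$$\mathcal G[V](ih)=g_\alpha(p^\alpha_{i-1},p^\alpha_i)\quad(i\ge1),\qquad \mathcal G[V](0)=F(p_0^1,\dots,p_0^N).$$

The scheme is

$$U(t+\tau)=SU(t),\qquad U(0)=u_0,\qquad SV=V-\tau\mathcal G[V].$$

If $\kappa=0$, the vertex values of $SV$ and $U(0)$ are instead determined by $\mathcal G[SV](0)=0$ and $\mathcal G[U(0)](0)=0$. These equations are uniquely solvable by (A2), and $|U(0,0)-u_0(0)|\le Ch$. We assume:

* **(A3)** $g_\alpha(p,q)$ is nondecreasing in $p$, nonincreasing in $q$ and $\Lambda$-Lipschitz in each variable, and $g_\alpha(p,p)=H_\alpha(p)$.
* **(A4)** (CFL condition) $S$ is order preserving, and $\tau\le\Lambda h$.

By (A3), $H_\alpha$ is $\Lambda$-Lipschitz. Locally Lipschitz data are reduced to this setting by modifying them outside a box containing all discrete gradients, as in [GK, proof of Theorem 3.1]. This changes neither $U$ nor its limit.

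The *Godunov scheme* has $g_\alpha(p,q)=\min_{[p,q]}H_\alpha$ for $p\le q$ and $g_\alpha(p,q)=\max_{[q,p]}H_\alpha$ for $p\ge q$.

Suppose the $H_\alpha$ are quasi-convex, with nonincreasing and nondecreasing parts $H_\alpha^-$ and $H^+_\alpha$. Then the Godunov scheme has $g_\alpha(p,q)=\max(H^+_\alpha(p),H^-_\alpha(q))$, and it is the scheme of [CLM, GK]. The *flux-limited* conditions of [IM] are given by $\kappa=1$ and

$$F_A(p)=\max\big(A,\max_\alpha H_\alpha^-(p_\alpha)\big),\qquad A\ge A_0:=\max_\alpha\min H_\alpha .$$

The analogue for nonconvex Hamiltonians is due to Forcadel and Monneau [FM]. We call $F$ *relaxed* if, for all $p$,

$$F(p)=\sup_{q\ge p}\min\big\{F(q),\min_\alpha H_\alpha(q_\alpha)\big\}=\inf_{q\le p}\max\big\{F(q),\max_\alpha H_\alpha(q_\alpha)\big\}.\tag{2}$$

They show that, for $\kappa=1$, every $F$ can be replaced by an explicit relaxed function without changing the solutions of (1).

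### Best previously known results

* Without a junction, monotone schemes have error $O(h^{1/2})$ (Crandall and Lions [CL]).
* Guerand and Koumaiha [GK] treat the Godunov scheme with $F=F_A$, for $C^2$ quasi-convex Hamiltonians whose only critical point is a nondegenerate minimum. They obtain $O(h^{1/2})$ for $A>A_0$ and $O(h^{2/5})$ for $A=A_0$. They leave open the optimal rate at $A_0$, and error estimates for general $F$.
* For convex Hamiltonians and flux-limited conditions, Carlini, Festa and Forcadel [CFF] obtain order $1/2$ for monotone consistent schemes. See also Carlini, Coscetti and Pozza [CCP].
* For nonconvex Hamiltonians, the only rate I know for the evolution problem is that of Morfe [M]. He obtains $O(h^{1/7})$ for the Kirchhoff condition.

The papers [CFF, CCP, M] also allow variable coefficients, which we do not consider.

### New results

Let $\operatorname{err}_h(T)$ be the supremum of $|U-u|$ over all grid points with $t\le T$, where $T\ge2h$. Constants $C$ depend only on $N$, the $H_\alpha$, $F$, $\Lambda$ and $\operatorname{Lip}(u_0)$.

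**Theorem 1 (all monotone schemes).** Under (A1)–(A4),
$$\operatorname{err}_h(T)\le C\,T^{2/3}\big(h\log(T/h)\big)^{1/3}.$$

**Theorem 2 (the exponent $1/3$ is optimal).** Let $N=2$, $F(p)=-\frac12(p_1+p_2)$ and $\kappa\in\{0,1\}$. Consider the Lax–Friedrichs scheme
$$\tau=h,\qquad g_\alpha(p,q)=H_\alpha\Big(\frac{p+q}2\Big)-\frac{q-p}2 .$$
Let $\theta$ be any positive function with $\theta(h)\to0$ as $h\to0$. There are fixed coercive $1$-Lipschitz Hamiltonians $H_1,H_2$, mesh sizes $h_k\to0$ and $1$-Lipschitz initial data $u_0^k$ for which
$$\operatorname{err}_{h_k}(1)\ge\theta(h_k)\,h_k^{1/3}.$$

**Theorem 3 (the Godunov scheme).** Assume (A1)–(A4) and use the Godunov scheme.

**(a)** Let $\kappa=1$ and let $F$ be relaxed. Suppose that, for each $\alpha$, the line splits into at most $m$ intervals on which $H_\alpha$ is monotone; $m=\infty$ means no assumption. Then
$$\operatorname{err}_h(T)\le C\sqrt{hT\log\big(2+\min(m,T/h)\big)} .$$

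**(b)** If the $H_\alpha$ are quasi-convex, then for every $F$ and both values of $\kappa$,
$$\operatorname{err}_h(T)\le C\sqrt{hT}.$$

Part (b) improves $2/5$ to the optimal exponent $1/2$ in [GK]. It also covers general junction conditions and removes the smoothness and nondegeneracy hypotheses.

I do not know whether the logarithms are necessary. Theorem 2 is a worst-case statement over $1$-Lipschitz data, which matches the uniformity in Theorem 1.

## 2. Preliminaries

Write $\delta_tW=(W(t+\tau)-W(t))/\tau$. A *discrete subsolution* satisfies $\delta_tW+\mathcal G[W]\le0$ away from the vertex and $\kappa\delta_tW+\mathcal G[W]\le0$ at the vertex. It then satisfies $W(t+\tau)\le SW(t)$. Since $S$ preserves order and commutes with constants, $W(0)\le U(0)+c$ implies $W\le U+c$.

**Lemma 4.** There is $L\ge1$, independent of the mesh, such that $U$ is $L$-Lipschitz in $t$ and in $x$.

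*Proof.* As in [CLM], we first bound time differences. We have $|U(\tau)-U(0)|\le M\tau$ with $M\le C$. For $\kappa=0$, this holds at the vertex because the vertex value is an order-preserving function of its neighbours that commutes with constants. By comparison, $|\delta_tU|\le M$ at all times. Thus $g_\alpha(p_{i-1},p_i)\le M$ and $F(p_0^1,\dots,p_0^N)\le M$.

Choose $L_1$ with $H_\alpha>M$ outside $(-L_1,L_1)$. If $p_i\ge L_1$, then $g_\alpha(p_i,p_{i+1})<g_\alpha(p_i,p_i)$, so $p_{i+1}>p_i$. The slopes then increase from $i$ on. They are bounded at each fixed time, so they converge to some $p\ge L_1$ with $H_\alpha(p)\le M$. This is impossible, so all slopes are below $L_1$.

Now (A2) gives $L_2\ge L_1$ with $p_0^\alpha>-L_2$. If $p_i\le-L_2<p_{i-1}$, then $g_\alpha(p_{i-1},p_i)\ge H_\alpha(-L_2)>M$, which is again impossible. ∎

By Arzelà–Ascoli and the standard consistency argument [BS], (1) has an $L$-Lipschitz solution. Comparison for Lipschitz sub- and supersolutions is known [LS, FM], and it also follows from Proposition 6 below.

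We use three elementary devices.

* **Scaling.** Replacing $u$ by $u(ht,hx)/h$, and likewise $U$, reduces to $h=1$ and $\tau\le\Lambda$.
* **Reflection.** Replace $u,U,H_\alpha(p),g_\alpha(p,q),F(p)$ by $-u,-U,-H_\alpha(-p),-g_\alpha(-p,-q),-F(-p)$. This exchanges sub- and supersolutions. It preserves (2), the Godunov formula, and all assumptions except the growth conditions at infinity.
* **One-sided tests.** The subsolution inequalities hold at a local maximum $(t_0,x_0)$ relative to $\{t\le t_0\}$, $t_0>0$. To see this, make the maximum strict, add $\epsilon/(t_0-t)$ to the test function, and let $\epsilon\to0$.

## 3. Proof of Theorem 1

Following an idea of Lions and Souganidis [LS], quantified in [M], we reduce to a stationary problem. There are two new ingredients. One is a stationary estimate that depends on the level $\mu=-u_t$. The other is a time penalization adapted to this dependence.

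Let $h=1$ and $0<\eta\le1$, and define

$$D(\mu)=2\Lambda\sum_\alpha\int_{-L}^L\frac{dp}{|H_\alpha(p)-\mu|+\eta}.$$

**Lemma 5.** Let $w,V$ be $L$-Lipschitz on $J$, with $V$ affine on cells. Suppose that $w-V$ is bounded above, and is nonnegative at some node $x_0$. Let $d>0$ and $\Omega=\{w-V>-d\}$. Assume that:

* in $\Omega$, $w$ satisfies $H_\alpha(w')\le\mu-\eta$, with vertex condition $F\le\kappa(\mu-\eta)$, in the weak viscosity sense;
* $\mathcal G[V]\ge\mu+\eta$ at the nonzero nodes of $\Omega$, and $\mathcal G[V](0)\ge\kappa(\mu+\eta)$ if $0\in\Omega$.

Then $d\le4L(D(\mu)+1)$.

*Proof.* Write $D=D(\mu)$. In Steps 1–3 we work on one branch and drop $\alpha$. Let $p_i$ be the slopes of $V$. By (A3), at each node $i\ge1$ of $\Omega$,

$$H(q)\le\mu\ \text{ and }\ p_{i-1}\le q\quad\Longrightarrow\quad p_i<q. \tag{3}$$

Call the cell $[i,i+1]$ *good* if it lies in $\Omega$ and $H(p_i)>\mu$.

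*Step 1. If $k$ is a node and $[k,k+D+1]\subset\Omega$, then some cell $[i,i+1]$ with $k\le i\le k+D$ is good.*

Suppose not. For each such $i$, (3) gives $p_{i+1}<p_i$, and
$$|H(p_i)-\mu|+\eta=\mu+\eta-H(p_i)\le g(p_i,p_{i+1})-g(p_i,p_i)\le\Lambda(p_i-p_{i+1}).$$
Hence $|H-\mu|+\eta\le2\Lambda(p_i-p_{i+1})$ on $[p_{i+1},p_i]$. These $\lfloor D\rfloor+1$ intervals have disjoint interiors, and each contributes at least $1$ to $D$. This is a contradiction.

Now fix a good cell $[i,i+1]$. Let $(X_-,X_+)$ be the component of $\Omega\cap(0,\infty)$ containing its interior. Since $H(p_i)>\mu-\eta$, the function $f(x)=w(x)-p_ix$ has no local maximum in $(X_-,X_+)$. Also, $H(w')\le\mu-\eta$ almost everywhere there.

*Step 2. We have $f(i+1)<f(i)$.*

Otherwise, having no local maximum, $f$ is nondecreasing on $(i+1,X_+)$. So $w'\ge p_i$ almost everywhere there. Since $H(w')\le\mu-\eta$, there is a smallest $q>p_i$ with $H(q)=\mu$, and in fact $w'\ge q+\eta/\Lambda$. By (3), $V'<q$ on the same interval.

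Thus $w-V$ increases at rate at least $\eta/\Lambda$ on $(i+1,X_+)$. This forces $X_+=\infty$ and contradicts the upper bound on $w-V$.

*Step 3. We have $(w-V)(0)\ge(w-V)(i)$. Moreover, there is $q<p_0$ with $H(q)=\mu$ and $w(x)\le w(0)+qx$ near $0$.*

By Step 2 and the absence of local maxima, $f$ is nonincreasing on $(X_-,i+\epsilon)$ for some $\epsilon\in(0,1)$. As before, there is a largest $q<p_i$ with $H(q)=\mu$, and $w'<q$ almost everywhere on this interval. The contrapositive of (3) gives $V'>q$ there.

Hence $w-V$ is decreasing on $(X_-,i+\epsilon)$. This forces $X_-=0$ and proves both claims.

*Conclusion.* Suppose $d>4L(D+1)$. Apply Steps 1 and 3 starting from $x_0$. Since $w-V$ is $2L$-Lipschitz, we get $(w-V)(0)\ge-2LD$. Hence $[0,D+1]\subset\Omega$ on every branch.

Steps 1 and 3 now give numbers $q_\alpha<p_0^\alpha$ with $H_\alpha(q_\alpha)=\mu$, such that $w(0)+q_\alpha x$ touches $w$ from above at the vertex. Therefore $F(q)\le\kappa(\mu-\eta)$. But $F(p_0^1,\dots,p_0^N)\ge\kappa(\mu+\eta)$. This contradicts the monotonicity in (A2). ∎

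**Proposition 6.** Let $u$ be a subsolution of (1) with $u(0,\cdot)\le u_0$. Suppose that $u$ and $U$ are $L$-Lipschitz in each variable. Then, for $0<\eta\le1$, at all grid points with $t\le T$,
$$u-U\le6\eta T+C_L\,h\,\eta^{-2}\log(2/\eta).$$
The growth conditions in (A1) and (A2) are not needed.

*Proof.* Take $h=1$, and allow $C$ to depend on $L$.

*The penalization.* Put $n=\lfloor L/\eta\rfloor+1$ and $\mu_j=(3-j)\eta$. Let $\Theta_j$ be the least multiple of $\tau$ such that

$$d_j:=\eta\Theta_j-1-L>4L(D(\mu_j)+1).\tag{4}$$

For every real $z$, comparison with the harmonic series gives
$$\sum_{|j|\le n+1}\frac1{|z-\mu_j|+\eta}\le\frac C\eta\log\frac2\eta .$$
Taking $z=H_\alpha(p)$ and integrating in $p$, we obtain $\sum_{|j|\le n+1}\Theta_j\le C\eta^{-2}\log(2/\eta)$.

Let $I_{-n},\dots,I_n$ be consecutive closed intervals with lengths $|I_j|=\Theta_{j-1}+\Theta_{j+1}$ and union $[0,\nu]$. Then $1\le\nu\le C\eta^{-2}\log(2/\eta)$. Let $\psi$ be the continuous function with $\psi(0)=0$ and slope $j\eta$ on $I_j$.

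For grid times $s\le T$, $r\in[0,\nu]$ and nodes $x$, set
$$\Psi(s,r,x)=u(s+r,x)-U(s,x)-\psi(r)-6\eta s .$$
This function is bounded above. It suffices to prove $\sup\Psi\le C\nu$, and then take $r=0$.

Choose $(s_0,r_0,x_0)$ with $\Psi(s_0,r_0,x_0)\ge\sup\Psi-1$ and with $r_0$ maximizing $\Psi(s_0,\cdot,x_0)$. Since $n\eta>L$, we have $r_0\in I_j$ for some $|j|\le n-1$. Write $\Theta=\Theta_j$, so that $\Theta\le\nu$. If $s_0\le\Theta$, the Lipschitz bounds give $\sup\Psi\le C\nu$. We show that $s_0>\Theta$ is impossible.

*Reduction to Lemma 5.* Assume $s_0>\Theta$. Put $t_0=s_0+r_0$ and $c_0=u(t_0,x_0)-U(s_0,x_0)$. Let $a\in[0,\Theta]$ and $b\in[0,\Theta]\cap\tau\mathbb Z$. Since $|I_{j\pm1}|\ge\Theta$,
$$\psi(r_0-a+b)-\psi(r_0)\le-(j-1)\eta a+(j+1)\eta b .$$
Define
$$w_a=u(t_0-a,\cdot)+(j-2)\eta a-c_0,\qquad V_b=U(s_0-b,\cdot)+(j-4)\eta b .$$
The inequality $\Psi(s_0-b,r_0-a+b,x)\le\Psi(s_0,r_0,x_0)+1$ yields

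$$w_a-V_b\le1-\eta a-\eta b\quad\text{at all nodes.}\tag{5}$$

Let $w=\max_aw_a$. Let $V=\min_bV_b$ at the nodes, extended affinely to the cells. Both functions are $L$-Lipschitz, and $(w-V)(x_0)\ge0$. Applying (5) at the nearest node gives $w_a-V\le1+L-\eta a$ on all of $J$.

Hence $w-V$ is bounded above. Moreover, on $\Omega=\{w-V>-d_j\}$ every optimal $a$ is less than $\Theta$. By (5), at the nodes of $\Omega$ every optimal $b$ is less than $\Theta$.

Suppose $w-\phi$ has a local maximum at $x\in\Omega$, with optimal $a$. Then $u(t,y)-(j-2)\eta t-\phi(y)$ has a local maximum at $(t_0-a,x)$ relative to $\{t\le t_0-a\}$. So $w$ is a stationary subsolution at level $(2-j)\eta=\mu_j-\eta$.

At a node $x\in\Omega$ with optimal $b$, we have $b+\tau\le\Theta$. Therefore
$$V(x)=V_b(x)=SV_{b+\tau}(x)-(j-4)\eta\tau\ge SV(x)-(j-4)\eta\tau .$$
This gives $\mathcal G[V](x)\ge\mu_j+\eta$, unless $x=0$ and $\kappa=0$. In that case $V\le V_b$ with equality at $0$, so $\mathcal G[V](0)\ge\mathcal G[V_b](0)=0$.

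Lemma 5 now contradicts (4). ∎

By reflection, the same bound holds for $U-v$ when $v$ is a Lipschitz supersolution with $v(0,\cdot)\ge u_0$. Letting $h\to0$ at fixed $\tau/h$, and then $\eta\to0$, gives the comparison principle for Lipschitz functions. Choosing $\eta=((h/T)\log(T/h))^{1/3}$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

The idea is that a wave arriving along $J_2$ makes the vertex slope in $J_1$ oscillate. The exact solution drops whenever this slope exceeds a threshold. In the scheme, numerical diffusion averages the slope, and the drops do not accumulate.

For $1$-Lipschitz Hamiltonians, the Lax–Friedrichs scheme satisfies (A3) and (A4). Write $\operatorname{med}$ for the median of three numbers.

**Proposition 7.** There is an absolute constant $\gamma>0$ with the following property. Let $1/\varepsilon$ be a sufficiently large integer, and put $c=\varepsilon/64$. Let $H_1\ge0$ and $H_2$ be coercive and $1$-Lipschitz, with

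$$H_1(p)=c\,(p-\tfrac32)^+,\qquad H_2(p)=\operatorname{med}(p-2,\,-p,\,p+2)\qquad\text{for }|p|\le4. \tag{6}$$

Then, for $h=\varepsilon^3/7$, some $3$-Lipschitz initial datum gives $U(1,0)-u(1,0)\ge\gamma h^{1/3}$.

*Proof.* Rescale to $h=\tau=1$ and $T=7\varepsilon^{-3}$. All constants in this proof are absolute. Note that $H_2$ equals $p+2$, $-p$ and $p-2$ on $[-4,-1]$, $[-1,1]$ and $[1,4]$, respectively.

Let $\phi(t)=\varepsilon^{-2}(0.9-\cos\varepsilon^2t)$, which is $1$-Lipschitz. For a $1$-Lipschitz function $f$ on $\mathbb R$, put
$$A_f^\pm(t,x)=f(t-x)\pm2x,\qquad M_f(t,x)=\operatorname{med}\big(A_f^-,\ \phi(t+x),\ A_f^+\big).$$
The three functions in the median solve $v_t+H_2(v_x)=0$. Also $M_f(t,0)=f(t)$.

*Step 1. A supersolution that drifts down.* Let $T_0=(2/\varepsilon+1)\pi\varepsilon^{-2}\le T$. Let $\rho(t)=(\cos\varepsilon^2t-0.95)^+$ on $[0,T_0]$, and $\rho=0$ elsewhere. Put $\beta(t)=-c\int_{-\infty}^t\rho$, which is $C^1$ for $t>0$. With $I=\int_{-\pi}^\pi(\cos s-0.95)^+ds\in(0,\frac13)$, we have

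$$\min\beta=\beta(T)=-\frac{(1+\varepsilon/2)I}{64}\,\varepsilon^{-2}>-0.05\,\varepsilon^{-2}.\tag{7}$$

Define $\bar u=\beta(t-x/c)+\frac32x$ on $J_1$, and $\bar u=M_\beta$ on $J_2$. We check that $\bar u$ is a supersolution.

On $J_1$, its slopes lie in $[1.5,1.55]$, where $H_1$ is affine, and it solves the equation.

On $J_2$, write $\bar u=\min(A^+_\beta,\max(A^-_\beta,\phi(t+x)))$. The inner maximum solves the equation almost everywhere. Its slopes lie in $[-3,1]$, where $H_2$ is concave, so it is a viscosity supersolution by mollification and Jensen's inequality. A minimum of supersolutions is a supersolution.

Let $\varphi$ touch $\bar u$ from below at $(t,0)$, so that $\varphi_t=\beta'(t)$. If $\beta'(t)=0$, then $\varphi_t+H_1(\partial_1\varphi)\ge0$. If $\beta'(t)<0$, then $\phi(t)<-0.05\varepsilon^{-2}<\beta(t)$ by (7). So $\bar u=A_\beta^-$ on $J_2$ near $(t,0)$. Hence $\partial_1\varphi\le1.55$ and $\partial_2\varphi\le-2+c$, and
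$$\kappa\varphi_t-\tfrac12(\partial_1\varphi+\partial_2\varphi)\ge0.225-2c>0 .$$

Take $u_0=\bar u(0,\cdot)$, which is $3$-Lipschitz. Comparison gives

$$u(T,0)\le\beta(T)\le-I\varepsilon^{-2}/64.\tag{8}$$

*Step 2. A discrete subsolution that does not drift.* Choose $\sigma=(1+\mathrm i)\varepsilon+O(\varepsilon^3)$ with $\cosh\sigma=e^{\mathrm i\varepsilon^2}$. Set
$$Z(t,j)=\operatorname{Re}\frac{2e^{\mathrm i\varepsilon^2t-\sigma j}}{e^{-\sigma}-1},\qquad f(t)=Z(t,0).$$
Then $|Z|\le C/\varepsilon$ and $|f'|\le C\varepsilon\le1$. Moreover,
$$Z(t+1,j)=\tfrac12\big(Z(t,j+1)+Z(t,j-1)\big),\qquad Z(t,j+1)-Z(t,j)=2\operatorname{Re}e^{\mathrm i\varepsilon^2t-\sigma j}.$$
Let $K=3/\varepsilon$. Define $\zeta(0)=0$ and $\zeta(j+1)-\zeta(j)=1+\frac14\min(1,j/K)$. Put $W=Z+\zeta$ on $J_1$ and $W=M_f$ on $J_2$. We check that $W$ is a discrete subsolution.

On $J_1$, let $\bar p$ be the centred slope of $W$ at $j\ge1$. The required inequality is
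$$H_1(\bar p)\le\tfrac12\big(\zeta(j+1)-2\zeta(j)+\zeta(j-1)\big).$$
For $j\le K$, the right side is $\varepsilon/24$, while $\bar p\in[-1,\frac{13}4]$ gives $H_1(\bar p)\le2c=\varepsilon/32$. For $j>K$, we have $|\bar p-\frac54|\le2e^{-K\operatorname{Re}\sigma}\le\frac14$, so both sides vanish.

On $J_2$, write $W=\max(A_f^-,B)$ with $B=\min(\phi(t+x),A_f^+)$. The function $A_f^-$ solves the scheme exactly. The slopes of $B$ lie in $[-1,3]$, where $H_2(p)=\max(-p,p-2)$. Hence
$$SB(t,j)=\min\big(B(t,j+1),\,B(t,j-1)+2\big)\ge B(t+1,j),$$
where the inequality uses that $f$ and $\phi$ are $1$-Lipschitz. By monotonicity, a maximum of discrete subsolutions is a subsolution.

At the vertex, $p_0^1=1+2\cos\varepsilon^2t$ and $p_0^2\ge-2-C\varepsilon$. There are two cases.

* If $\cos\varepsilon^2t\ge0.8$, then $p_0^1+p_0^2\ge0.6-C\varepsilon$.
* Otherwise $\phi(t+1)\ge0.1\varepsilon^{-2}-1\ge f(t-1)+2$. Then $p_0^2\ge2-C\varepsilon$, so $p_0^1+p_0^2\ge1-C\varepsilon$.

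In both cases $\kappa\delta_tf-\frac12(p_0^1+p_0^2)<0$.

Finally, $W(0)\le U(0)+C/\varepsilon$. Indeed, $\zeta(j)\le\frac32j$, and $|M_f-M_\beta|\le\sup|f|$ at $t=0$. Discrete comparison gives $U(T,0)\ge-C/\varepsilon$.

With (8), this yields $U(T,0)-u(T,0)\ge I\varepsilon^{-2}/128$ for small $\varepsilon$. Multiplying by $h=\varepsilon^3/7$ completes the proof. ∎

*Proof of Theorem 2.* Extend the two functions in (6) to $1$-Lipschitz functions $\bar H_1^\varepsilon\ge0$ and $\bar H_2$ supported in $[-6,6]$. For $k\ge1$, put $m_k=\frac32\,2^{-k}$ and $a_k=\frac1{12}2^{-k}$. Choose admissible $\varepsilon_k\to0$ so that $h_k=\varepsilon_k^3/7$ satisfies $\theta(h_k)\le\gamma a_k$. Define

$$H_1(p)=(|p|-1)^++\sum_ka_k\bar H_1^{\varepsilon_k}\Big(\frac{p-m_k}{a_k}\Big),\qquad H_2(p)=(|p|-1)^++\sum_ka_k\bar H_2\Big(\frac{p+m_k}{a_k}\Big).$$

In each formula the supports of the terms have disjoint interiors. So both Hamiltonians are $1$-Lipschitz and coercive.

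Substitute $u=m_kx+a_k\tilde u$ on $J_1$ and $u=-m_kx+a_k\tilde u$ on $J_2$. This preserves the junction condition and the form of the scheme. The Hamiltonians for $\tilde u$ satisfy the hypotheses of Proposition 7 with $\varepsilon=\varepsilon_k$. We obtain an initial datum with Lipschitz constant at most $m_k+3a_k\le1$ and error at least $\gamma a_kh_k^{1/3}$. ∎

## 5. Proof of Theorem 3(a)

We show that a suitable sup-convolution of $u$, in time only, is almost a discrete subsolution.

Take $h=1$, $0<\eta\le1$ and $n=\lfloor L/\eta\rfloor+2$. By (A1) and (A2), there is $R>L$ such that

$$H_\alpha(R)\ge L+3\ \text{ for all }\alpha,\qquad F(q)\ge L+3\ \text{ if }q\le(L,\dots,L)\text{ and some }q_\alpha=-R.\tag{9}$$

We bound $u-U$, treating the original and the reflected problem together. Only the use of (9) in Step 3 differs between them.

*Step 1. The penalization.* Put $E^\alpha_{-n-1}=\{\pm R\}$. For $|k|\le n$, put
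$$E_k^\alpha=\{q\in[-R,R]:H_\alpha(q)\ge(1-k)\eta\}\cup\{\pm R\},\qquad \delta_k^\alpha=\max_{q\in E^\alpha_k}\operatorname{dist}(q,E^\alpha_{k-1}).$$
The sets $E_k^\alpha$ increase with $k$. We claim that

$$\sum_k\delta_k^\alpha\le2R+2R\log\big(1+\min(m,2n+1)\big).\tag{10}$$

Drop $\alpha$, and choose $q_k$ attaining $\delta_k$. Then $q_k$ is at distance at least $\delta_k$ from $\pm R$ and from every $q_{k'}$ with $k'<k$. So the $l$-th largest $\delta_k$ is at most $2R/(l+1)$. Any $l$ of them therefore sum to at most $2R\log(1+l)$.

Consider the component of $E_k$ containing $q_k$. If it meets $E_{k-1}$, then $\delta_k\le|E_k\setminus E_{k-1}|$, and such indices contribute at most $2R$ in total. The components belonging to the remaining indices are pairwise disjoint. None of them lies in the interior of an interval of monotonicity, so there are at most $m$ of them. This proves (10).

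Define $r_{-n-1}=0$ and $r_k=r_{k-1}+\tau+\eta^{-1}\max_\alpha\delta_k^\alpha$. By (10),
$$\nu:=r_n\le C\eta^{-1}\log\big(2+\min(m,1/\eta)\big).$$
Let $\psi$ be continuous, with $\psi(0)=0$ and slope $k\eta$ on $[r_{k-1},r_k]$. Set
$$W(s,x)=\max_{0\le r\le\nu}\big(u(s+r,x)-\psi(r)\big).$$
Then $u\le W$ and $W(0,\cdot)\le u_0+C\nu$. We will prove that

$$W(s+\tau)\le SW(s)+3\eta\tau.\tag{11}$$

Fix $s$ and a node $x$. Put $z(r,y)=u(s+\tau+r,y)-\psi(r)$, and let $\bar r$ maximize $z(\cdot,x)$. Since $(n-1)\eta>L$, we have $\bar r\in(r_j,r_{j+1}]$ with $-n\le j\le n-2$.

Put $Y(y)=\max_{0\le r\le\bar r}z(r,y)$. This function is $L$-Lipschitz. Since $\bar r+\tau\le r_{j+2}$,

$$Y(x)=z(\bar r,x)=W(s+\tau,x),\qquad Y\le W(s,\cdot)+(j+2)\eta\tau.\tag{12}$$

*Step 2. Control inside cells.* For a cell $[i,i+1]\subset J_\alpha$, define
$$e(r,q)=\max_{y\in[i,i+1]}\big(z(r,y)-qy\big)-\max_{y\in\{i,i+1\}}\big(Y(y)-qy\big).$$
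Both terms have $q$-derivative in $[-i-1,-i]$, so $e$ is $1$-Lipschitz in $q$. We show by induction on $k\le j$ that

$$e(r,q)\le0\qquad\text{for }q\in E_k^\alpha,\ r\in[r_k,\bar r].\tag{13}$$

For $q=\pm R$ this holds on all of $[0,\bar r]$, since $R>L$. This covers $k=-n-1$.

Now let $q\in E^\alpha_k\setminus\{\pm R\}$. By induction, $e(r_{k-1},q)\le\delta^\alpha_k$. Wherever $e(r,q)>0$, the first maximum is attained in the interior of the cell. For almost every such $r$, the vector $(\partial_re+\psi',q)$ is then a supergradient of $u$. If also $r>r_{k-1}$, this gives
$$\partial_re\le-H_\alpha(q)-\psi'(r)\le-\eta .$$
Since $\eta(r_k-r_{k-1})\ge\delta_k^\alpha$, (13) follows.

*Step 3. We have $\mathcal G[Y](x)\le\mu:=(1-j)\eta$.* Note that $|\mu|\le L+3$. On $(r_j,\bar r]$ we have $-\psi'=\mu-2\eta$, and we use one-sided tests at $\bar r$.

Suppose first that $x\ne0$. Let $p_-$ and $p_+$ be the slopes of the nodal values of $Y$ to the left and right of $x$. Assume for contradiction that $g_\alpha(p_-,p_+)>\mu$.

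If $p_-\ge p_+$, some $q\in[p_+,p_-]$ has $H_\alpha(q)>\mu$, so $q\in E_j^\alpha$. Among the three nodes, $Y(y)-qy$ is largest at $x$. By (13), $z(r,y)-qy$ has a one-sided local maximum at $(\bar r,x)$. Hence $H_\alpha(q)\le\mu-2\eta$, a contradiction.

If $p_-<p_+$, then $H_\alpha>\mu$ on $[p_-,p_+]$. By (13),
$$z(r,y)\le Y(x)+\max\big(p_-(y-x),\,p_+(y-x)\big)$$
for $r\in[r_j,\bar r]$ and $|y-x|\le1$, with equality at $(\bar r,x)$. Mollify the right side, which keeps its slopes in $[p_-,p_+]$. Add $(r-\bar r)^2+(y-x)^2$, test, and let the mollification parameter tend to zero. This gives $\min_{[p_-,p_+]}H_\alpha\le\mu-2\eta$, again a contradiction.

Now let $x=0$, and let $p$ be the vector of discrete vertex slopes of $Y$. Put $q_\alpha=\min(E_j^\alpha\cap[p_\alpha,R])$. By (13), $z(r,y)\le Y(0)+q_\alpha y$ on the first cell of each branch for $r\in[r_j,\bar r]$, with equality at $(\bar r,0)$.

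If $H_\alpha(q_\alpha)\ge\mu$ for all $\alpha$, the vertex inequality gives $F(q)\le\mu$. By (9), this is always the situation in the original problem. In the reflected problem it can fail only if some $q_\alpha=R$. Then the second part of (9), reflected, gives $F(q)\le-L-3\le\mu$ directly.

Finally, let $q'\ge p$. Either $q'\ge q$, and then $F(q')\le\mu$. Or some $q'_\alpha\in[p_\alpha,q_\alpha)$, and then $H_\alpha(q'_\alpha)<\mu$. By (2), $F(p)\le\mu$.

*Conclusion.* By (12) and Step 3,
$$SW(s)(x)\ge SY(x)-(j+2)\eta\tau\ge W(s+\tau,x)-3\eta\tau .$$
This is (11). Discrete comparison gives $u-U\le C\nu+3\eta T$, and reflection gives the same bound for $U-u$. In the original variables,
$$\operatorname{err}_h(T)\le3\eta T+Ch\eta^{-1}\log\big(2+\min(m,1/\eta)\big).$$
Choose $\eta^2=(h/T)\log(2+\min(m,T/h))$. ∎

## 6. Proof of Theorem 3(b)

Take $h=1$. After subtracting a linear function on each branch, we may assume that every $H_\alpha$ is minimal at $0$. We compare $U$ with a flux-limited scheme. Write $U_\alpha(t,i)$ for the value of $U$ at node $i$ of $J_\alpha$.

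*Step 1. The flux limiter.* Consider the set
$$\{(A,b):b\ge0,\ H_\alpha(b_\alpha)=A\text{ for all }\alpha\}.$$
It projects properly onto $[A_0,\infty)$, and the fibres are boxes, so it is connected. On this set, $F(b)-\kappa A<0$ for large $A$. Hence it contains a point satisfying one of
$$\text{(I)}\quad F(b)=\kappa A,\qquad\qquad\text{(II)}\quad A=A_0\ \text{ and }\ F(b)\le\kappa A .$$

Let $V$ solve the Godunov scheme with $F_A$ and $\kappa=1$, with the same mesh and initial datum. This scheme is monotone. Indeed, (A4) gives $\tau\big(g_\alpha(p+\delta,p-\delta)-H_\alpha(p)\big)\le\delta$ for $\delta>0$, so $\tau\operatorname{Lip}(H_\alpha)\le1$.

The function $F_A$ is relaxed. The infimum in (2) equals $F_A(p)$ and is attained at $q_\alpha=\min(p_\alpha,0)$. The supremum equals $F_A(p)$ and is attained when $q_\alpha$ is the least number $\ge p_\alpha$ with $H_\alpha(q_\alpha)\ge F_A(p)$. So part (a) applies to $V$, with $m=2$.

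*Step 2. We have $V\le U+C$.* Insert one cell in each branch:
$$\hat V(t,0)=V(t,0),\qquad \hat V_\alpha(t,i)=V_\alpha(t,i-1)+b_\alpha\quad(i\ge1).$$
This is a discrete subsolution of the scheme with $F$:

* At the vertex, $\kappa\delta_tV(t,0)+F(b)\le-\kappa A+F(b)\le0$.
* At $i=1$, $g_\alpha(b_\alpha,p_0^\alpha)=\max(A,H_\alpha^-(p_0^\alpha))\le-\delta_tV(t,0)$, where $p_0^\alpha$ is the slope of $V$.
* At $i\ge2$, the equation is merely translated.

Since $|\hat V-V|\le C$, comparison proves the claim.

*Step 3. There is $\omega(t)$ with $|\omega-U(\cdot,0)|\le C$ and $\delta_t\omega\le-A$.*

In case (II), choose $\alpha$ with $\min H_\alpha=A_0$ and take $\omega=U_\alpha(\cdot,1)$. This works because $g_\alpha\ge A_0$.

In case (I), take
$$\omega(t)=\max\big(U(t,0),\ \max_\alpha(U_\alpha(t,1)-b_\alpha)\big).$$
Raise $U(t,\cdot)$ to $\omega(t)$ at the vertex and to $\omega(t)+b_\alpha$ at the first nodes, and apply $S$. Since $g_\alpha(b_\alpha,\cdot)\ge A$, monotonicity gives $U_\alpha(t+\tau,1)-b_\alpha\le\omega(t)-\tau A$.

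If $\kappa=1$, it also gives $U(t+\tau,0)\le\omega(t)-\tau F(b)=\omega(t)-\tau A$. If $\kappa=0$, then $U(\cdot,0)\le\max_\alpha(U_\alpha(\cdot,1)-b_\alpha)$ at all times. Otherwise the vertex slopes $p$ would satisfy $p<b$, so that $F(p)>F(b)=0$.

*Step 4. For $0<\eta\le1$, we have $U\le V+C/\eta+\Lambda\eta t$.*

We shift $U$ away from the vertex, in the spirit of Soner's argument for state constraints [S]. Choose $c\ge1$ with $|\omega-U_\alpha(\cdot,1)|\le c$ for all $\alpha$, and put $a=\lceil(2c+1)/\eta\rceil$. Define
$$P(t,i)=\omega(t)+c+1-\eta i,\qquad Q_\alpha(t,i)=U_\alpha\big(t,\max(1,i-a)\big).$$

Since $H_\alpha(-\eta)\le A+\Lambda\eta$, Step 3 shows that $P-\Lambda\eta t$ is a subsolution of the $F_A$-scheme at all nodes.

The function $Q_\alpha$ is a subsolution at all $i\ge1$. For $i>a+1$ this holds by translation. For $i\le a+1$ it follows from the equation for $U_\alpha$ at node $1$, because
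$$g_\alpha(0,0)\le g_\alpha(0,q)\le g_\alpha(p,q)\qquad\text{for all }p,q.$$

We have $P\ge Q_\alpha$ at $i=0,1$, and $P\le Q_\alpha$ at $i=a,a+1$. Define $W=\max(P,Q_\alpha)$ for $i\le a$, and $W=Q_\alpha$ for $i>a$. In particular $W=P$ at the vertex.

At each node, $W(t+\tau)$ equals one of $P,Q_\alpha$, and that function lies below $W(t)$ on the stencil of the node. By monotonicity, $W-\Lambda\eta t$ is a subsolution of the $F_A$-scheme. Since $|W-U|\le Ca$, comparison proves the claim.

*Conclusion.* Undo the scaling and take $\eta=\sqrt{h/T}$. Steps 2 and 4 give $|U-V|\le C\sqrt{hT}$. By part (a), $|U-u_A|\le C\sqrt{hT}$, where $u_A$ solves (1) with $F_A$ and $\kappa=1$. Letting $h\to0$ at fixed $\tau/h$ and using Theorem 1 shows that $u_A=u$. ∎

**Optimality.** The exponent $1/2$ cannot be improved for any $F$, including $F_{A_0}$, even for the Hamiltonians of [GK]. The classical upwind example shows this.

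Take $H_1(p)=p$ on $[1,3]$, and $\tau=\lambda h$ with a fixed admissible rational $\lambda\in(0,1)$. Let $u_0(x)=2x+|x-X|$ on $J_1$, where $X>1/\lambda$ is an integer. Consider meshes for which $1/h$ and $n=1/\tau$ are integers. In the numerical domain of dependence of $(1,X+1)$ the scheme is the linear upwind scheme, so
$$U(1,X+1)=2X+h\,\mathbb E|B-n\lambda|,\qquad B\sim\operatorname{Bin}(n,\lambda).$$
The limit is $u(1,X+1)=2X$, and the error is asymptotic to $\sqrt{2(1-\lambda)h/\pi}$.
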